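\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remarks}{Remarks}

\title{On the global $k$-volume rigidity of the complete complex in $\RR^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lew, Nevo, Peled and Raz determined when the $k$-volumes of the simplices spanned by $n$ generic points in $\RR^d$ fix these points locally. We solve the global problem: for $2\le k\le d-1$ and $n\ge d+1$, the $k$-volumes determine every generic configuration up to congruence if and only if $\binom{n}{k+1}>dn-\binom{d+1}{2}$. We then remove genericity. Global and infinitesimal rigidity hold for every configuration that lies on no convex quadric. They hold for all sufficiently large configurations in general position if and only if $k$ is odd.
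\end{abstract}

\section{Introduction}

Let $\Delta_{n,k}$ be the complete $k$-dimensional simplicial complex on the vertex set $[n]$. An \emph{embedding} of its vertices in $\RR^d$ is any tuple $p=(p_1,\dots,p_n)\in(\RR^d)^n$. It is \emph{generic} if its $dn$ coordinates are algebraically independent over $\QQ$, and it is in \emph{general position} if any $d+1$ of its points are affinely independent. For a $k$-face $\sigma$, put
\[
V_\sigma(p)=\bigl(k!\,\mathrm{vol}_k(\mathrm{conv}\{p_i:i\in\sigma\})\bigr)^2 .
\]
Write $V=(V_\sigma)_\sigma$, and let $\cB(p)$ be the Jacobian matrix of $V$ at $p$. Up to a constant factor, this is the $(k,d)$-volume rigidity matrix of $\Delta_{n,k}$ from \cite{LNPR}. Two embeddings $p,q$, possibly in spaces of different dimensions, are \emph{$k$-equivalent} if $V(p)=V(q)$, and \emph{congruent} if they have the same pairwise distances.

\begin{defn}
Let $1\le k\le d-1$, and let $p\in(\RR^d)^n$ affinely span $\RR^d$. We call $p$
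\begin{itemize}
\item \emph{infinitesimally $k$-volume rigid} if $\rank\cB(p)=dn-\binom{d+1}{2}$;
\item \emph{globally $k$-volume rigid} if every $k$-equivalent embedding in $\RR^d$ is congruent to $p$;
\item \emph{universally $k$-volume rigid} if every $k$-equivalent embedding, in any dimension, is congruent to $p$.
\end{itemize}
\end{defn}

The first condition says that every $u\in\ker\cB(p)$ has the form $u_i=Sp_i+b$ with $S$ skew-symmetric. Our starting point is the following theorem. Its second case was also obtained by Cruickshank, Jackson and Tanigawa \cite{CJT}.

\begin{thm}[Lew, Nevo, Peled and Raz \cite{LNPR}]\label{thm:LNPR}
Let $d\ge2$. If $k=d-1$ and $n\ge d+2$, or if $1\le k\le d-2$ and $n\ge d+1$, then every generic $p\in(\RR^d)^n$ is infinitesimally $k$-volume rigid.
\end{thm}

This determines a generic embedding from its $k$-volumes up to finitely many congruence classes. Our main result says exactly when there is only one class.

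\begin{thm}\label{thm:generic}
Let $2\le k\le d-1$ and $n\ge d+1$. Every generic $p\in(\RR^d)^n$ is globally $k$-volume rigid if and only if $n\ge d+2$ or $k\le d-3$, that is, if and only if
\[
\binom{n}{k+1}>dn-\binom{d+1}{2}.
\]
If $n\ge k+4$, then every generic $p$ is universally $k$-volume rigid.
\end{thm}

The next two results have no genericity assumption. A \emph{convex quadric} is the zero set of a polynomial $x^TBx+b^Tx+c$ with $B$ nonzero and positive semidefinite.

\begin{thm}\label{thm:quadric}
Let $1\le k\le d-1$. If the points of $p\in(\RR^d)^n$ lie on no convex quadric, then $p$ is universally and infinitesimally $k$-volume rigid.
\end{thm}

For example, the hypothesis holds as soon as one of the points lies in the interior of the convex hull of the others. Whether general position is enough turns out to depend on the parity of $k$.

\begin{thm}\label{thm:parity}
Let $1\le k\le d-1$.
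\begin{enumerate}
\item[(i)] If $k$ is odd and $n>d2^d$, then every $p\in(\RR^d)^n$ in general position is globally and infinitesimally $k$-volume rigid.
\item[(ii)] If $k$ is even, then for every $n\ge d+1$ each of these two properties fails for some $p\in(\RR^d)^n$ in general position.
\end{enumerate}
\end{thm}

For $n\ge k+4$, we prove Theorem~\ref{thm:generic} by applying Theorem~\ref{thm:LNPR} to all sets of $k+3$ vertices and intersecting the resulting fields. The remaining rigidity statements use a determinantal formula for the polynomial whose coefficients are the $V_\sigma(p)$. Each is proved in two steps: a $k$-equivalent embedding is an affine image of $p$, and the affine map is an isometry.

\begin{remarks}\leavevmode
\begin{enumerate}
\item The closest earlier result is due to Gaifullin \cite[Corollary 1.3]{Gai}, who proved that a generic simplex of dimension at least $5$ is determined by the areas of its triangles. This is the case $k=2$, $n=d+1\ge6$ of Theorem~\ref{thm:generic}. Mohar and Rivin \cite{MR} proved that the volumes of the codimension-two faces of a simplex are algebraically independent. Non-congruent simplices for which these volumes agree are known \cite{BRW,MR}, and the ``only if'' part of Theorem~\ref{thm:generic} is a perturbation of such examples.
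\item Cruickshank, Jackson and Tanigawa \cite[Section 2]{CJT} raise the problem of deciding which non-generic embeddings of $\Delta_{n,k}$ are volume rigid. Theorems~\ref{thm:quadric} and~\ref{thm:parity} address this problem.
\item The stress in Lemma~\ref{lem:dep}(iii) appears in the work of Zhang \cite{Zha} on degenerate simplices, and comes from Lee's affine stresses \cite{Lee}. Passing a stress from a generic embedding to an equivalent one, as in Proposition~\ref{prop:small}, is an idea of Connelly \cite{Con}. The cone in the proof of Theorem~\ref{thm:quadric} is G\r{a}rding's hyperbolicity cone \cite{Gar}.
\end{enumerate}
\end{remarks}

Section~\ref{sec:prelim} collects the algebraic tools. Theorems~\ref{thm:generic}--\ref{thm:parity} are proved in Section~\ref{sec:main}. Section~\ref{sec:disc} contains a consequence for other complexes and a conjecture.

\section{Preliminary results}\label{sec:prelim}

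\subsection{Elementary symmetric functions}

For a symmetric $d\times d$ matrix $M$, define $e_j(M)$ and $T_j(M)$ by
\[
\det(M+tI)=\sum_j e_j(M)\,t^{d-j},\qquad \adj(M+tI)=\sum_j T_j(M)\,t^{d-1-j}.
\]
Then $T_0(M)=I$ and
\begin{equation}\label{eq:rec}
T_j(M)=e_j(M)I-MT_{j-1}(M).
\end{equation}
Suppose $M$ is real, with eigenvalues $\mu=(\mu_1,\dots,\mu_d)$. Then $e_j(M)$ is the elementary symmetric function $e_j(\mu)$. In an eigenbasis of $M$, the matrix $T_j(M)$ is diagonal with entries $e_j(\mu^i)$, where superscripts list the deleted entries of $\mu$.

\begin{lem}\label{lem:newton}
Let $M$ be real symmetric and $j\ge1$.
\begin{enumerate}
\item[(i)] $e_{j-1}(M)e_{j+1}(M)\le e_j(M)^2$.
\item[(ii)] If $e_{j-1}(M)=e_j(M)=0$, then $\rank M\le j-2$.
\item[(iii)] If $e_j(M)=0$, then $e_{j-1}(M)T_{j-1}(M)$ is positive semidefinite. If in addition $\rank M\ge j$, then $T_{j-1}(M)$ is invertible.
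\item[(iv)] If $\rank M\ge j$, then $M$ acts as a scalar on $\ker T_{j-1}(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is a weak form of Newton's inequality. Part (ii) is the classical fact that a real-rooted polynomial with nonzero constant term has no two consecutive zero coefficients.

For (iii), put $E_l=e_l(\mu^i)$. Then $E_j=-\mu_iE_{j-1}$, so
\[
e_{j-1}(\mu)E_{j-1}=(E_{j-1}+\mu_iE_{j-2})E_{j-1}=E_{j-1}^2-E_{j-2}E_j\ge0 .
\]
If $E_{j-1}=0$, then also $E_j=0$, and (ii) applied to $\mu^i$ gives $\rank M\le j-1$.

For (iv), suppose $e_{j-1}(\mu^i)=e_{j-1}(\mu^l)=0$ with $\mu_i\ne\mu_l$. Since $e_{j-1}(\mu^i)=e_{j-1}(\mu^{il})+\mu_le_{j-2}(\mu^{il})$, and symmetrically, we get $e_{j-2}(\mu^{il})=e_{j-1}(\mu^{il})=0$. Again (ii) gives $\rank M\le j-1$.
\end{proof}

\subsection{The volume polynomial}

For $p\in(\RR^d)^n$ and a vector of weights $a\in\RR^n$, let $a^\sigma=\prod_{i\in\sigma}a_i$ and
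\[
F_p(a)=\sum_{|\sigma|=k+1}V_\sigma(p)\,a^\sigma .
\]
Thus $p$ and $q$ are $k$-equivalent exactly when $F_p=F_q$. Define the moments
\[
s(a)=\sum_i a_i,\quad m_p(a)=\sum_i a_ip_i,\quad M_p(a)=\sum_i a_ip_ip_i^T,\quad
\widehat M_p(a)=\begin{pmatrix}s&m^T\\ m&M\end{pmatrix}.
\]
We omit $p$ and $a$ when they are clear. Let $D(p)=\{a: s=0,\ m=0\}$ be the space of affine dependencies of $p$. Note that $D(p)\subset D(q)$ if and only if $q$ is an affine image of $p$. We write $[t^j]$ for the coefficient of $t^j$, and $\one$ for the all-ones vector.

\begin{lem}\label{lem:formula}
We have
\begin{equation}\label{eq:F}
F_p(a)=[t^{d-k}]\det\begin{pmatrix}s&m^T\\ m&M+tI\end{pmatrix}
=s\,e_k(M)-m^TT_{k-1}(M)\,m .
\end{equation}
If $s\ne0$, this equals $s\,e_k(M-mm^T/s)$.
\end{lem}

\begin{proof}
The coefficient is the sum of the principal minors of $\widehat M$ indexed by $\{0\}\cup J$, where $J\subset[d]$ and $|J|=k$. By the Cauchy--Binet formula, such a minor equals $\sum_\sigma a^\sigma\delta_{\sigma,J}^2$, where $\delta_{\sigma,J}$ is the determinant with rows $(1,p_i|_J)$, $i\in\sigma$. The same formula gives $\sum_J\delta_{\sigma,J}^2=V_\sigma(p)$. The other expressions follow by taking Schur complements.
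\end{proof}

\begin{lem}\label{lem:dep}
Let $a\in D(p)$.
\begin{enumerate}
\item[(i)] $F_p(a)=0$ and $\nabla F_p(a)=e_k(M(a))\one$.
\item[(ii)] If $s(b)=0$, then $F_p(a+rb)=-r^2\,m(b)^TT_{k-1}(M(a))\,m(b)+O(r^3)$.
\item[(iii)] The vector $(a^\sigma)_\sigma$ lies in the left kernel of $\cB(p)$.
\item[(iv)] If $p$ affinely spans $\RR^d$ and $T_{k-1}(M(a))$ is invertible, then every $u\in\ker\cB(p)$ is an affine image of $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) are immediate from \eqref{eq:F}. Part (iii) holds because $q\mapsto F_q(a)=-m_q^TT_{k-1}(M_q)m_q$ vanishes to second order at $q=p$.

For (iv), let $a'\in D(p)$ and $s(b)=0$. The derivative of $F_{p+\eps u}(a'+rb)$ at $\eps=0$ vanishes for all $r$. Its coefficient of $r$ is $-2\,m_u(a')^TT_{k-1}(M_p(a'))\,m_p(b)$, and $m_p(b)$ is an arbitrary vector of $\RR^d$. Hence $m_u(a')=0$ for all $a'\in D(p)$ near $a$, and so $D(p)\subset D(u)$.
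\end{proof}

We will also use the following bound. If $a$ is supported on at most $d+3$ points in general position, then
\begin{equation}\label{eq:rank}
\rank\widehat M(a)\ge\min\{|\supp a|,\,d-1\}.
\end{equation}
Indeed, $\widehat M(a)$ represents the nondegenerate form $\sum a_if_i^2$ on $\RR^{\supp a}$, restricted to the value vectors of affine functions. These vectors fill the whole space if $|\supp a|\le d+1$. Otherwise they form a subspace of dimension $d+1$ and codimension at most $2$.

\section{Proofs of main results}\label{sec:main}

\subsection{Generic embeddings}

Theorem~\ref{thm:generic} is the combination of the next three statements.

\begin{prop}\label{prop:large}
If $2\le k\le d-1$ and $n\ge k+4$, then every embedding, in any dimension, that is $k$-equivalent to a generic $p\in(\RR^d)^n$ is congruent to $p$.
\end{prop}

\begin{prop}\label{prop:small}
If $k=d-1\ge2$ and $n=d+2$, then every generic $p\in(\RR^d)^n$ is globally $k$-volume rigid.
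\end{prop}

\begin{prop}\label{prop:simplex}
If $n=d+1$, $k\ge2$ and $k\in\{d-2,d-1\}$, then some generic $p\in(\RR^d)^n$ is not globally $k$-volume rigid.
\end{prop}

Write $\ell_e$ for the squared length of an edge $e$. By the Cayley--Menger formula, $V_\sigma=P_\sigma(\ell)$, where $P_\sigma$ is a nonzero rational multiple of $\det\left(\begin{smallmatrix}0&\one^T\\ \one&(\ell_{ij})_{i,j\in\sigma}\end{smallmatrix}\right)$.

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Let $q$ be $k$-equivalent to $p$, and put $c_e=\ell_e(q)/\ell_e(p)$. Let $U$ be a set of $k+3$ vertices. It contains $N=\binom{k+3}{2}$ edges, and also $N$ faces of dimension $k$. By Theorem~\ref{thm:LNPR} in dimension $k+2$, the polynomials $P_\sigma$, $\sigma\subset U$, are algebraically independent. By the same theorem in dimension $k+1\le d$, the field
\[
K_U=\QQ(V_\sigma(p):\sigma\subset U)
\]
has transcendence degree at least $N-1$. It is a subfield of $L_U=\QQ(\ell_e(q):e\subset U)$. If $L_U$ has transcendence degree $N$, then so does $K_U$, by the independence of the $P_\sigma$. In every case, therefore, $L_U$ is algebraic over $K_U$. Thus $c_e$ is algebraic over $\QQ(p_i:i\in U)$ whenever $e\subset U$.

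Recall that a number which is algebraic over each of two subsets of an algebraically independent set is algebraic over their intersection. Since $n\ge k+4$, the sets $U$ containing $e=\{i,j\}$ intersect in $e$. Hence $c_e$ is algebraic over $\QQ(p_i,p_j)$.

The orientation-preserving similarities of $\RR^d$ form a connected Lie group, which is transitive on ordered pairs of distinct points. So for all $g$ outside a countable union of proper analytic subsets of this group, $gp$ is generic and the coordinates of $gp_i,gp_j$ are algebraically independent over $\QQ(p)$. Replacing $p$ by $gp$ and rescaling $q$ accordingly does not change $c_e$. Thus $c_e$ is also algebraic over $\QQ(gp_i,gp_j)$, and hence over $\QQ$.

For a $k$-face $\sigma$, the numbers $\ell_e(p)$, $e\subset\sigma$, are algebraically independent over $\overline\QQ$. Hence $P_\sigma((c_ex_e)_e)=P_\sigma((x_e)_e)$ as polynomials. For each Hamiltonian path $H$ on $\sigma$, the monomial $\prod_{e\in H}x_e$ occurs in $P_\sigma$, because it comes from exactly two mutually inverse permutations in the determinant. Therefore $\prod_{e\in H}c_e=1$.

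As $k\ge2$, any two adjacent edges $e,f$ lie on a Hamiltonian cycle of some $k$-face. Deleting either of them from the cycle gives $c_e=c_f$. So all $c_e$ equal one number $c\ge0$ with $c^k=1$, and $q$ is congruent to $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
There are $N=\binom{d+2}{2}$ faces of dimension $k$. By Theorem~\ref{thm:LNPR}, $\rank\cB(p)=N-1$, so $\QQ(V(p))$ has transcendence degree $N-1$.

Let $q\in(\RR^d)^n$ be $k$-equivalent to $p$. After an isometry, only the first $i-1$ coordinates of $q_i$ can be nonzero. This leaves $N-1$ coordinates. They generate a field containing $V(q)=V(p)$, so they are algebraically independent. Hence no nonzero isometry-invariant polynomial with rational coefficients vanishes at $q$. Applying this to the squared $d$-volumes and to $e_{N-1}(\cB\cB^T)$, we see that $q$ is in general position and $\rank\cB(q)=N-1$.

Let $f\neq0$ be a rational polynomial of least degree with $f(V(p))=0$. Then $f\circ V\equiv0$ and $\nabla f(V(p))\ne0$. This gradient therefore spans the left kernels of both $\cB(p)$ and $\cB(q)$. Let $a$ and $b$ span $D(p)$ and $D(q)$; all their entries are nonzero. By Lemma~\ref{lem:dep}(iii), $b^\sigma/a^\sigma$ does not depend on $\sigma$. Comparing faces that differ in one vertex shows that $b$ is a multiple of $a$. So, after a translation, $q=Ap$ with $A$ invertible.

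If $\nu$ is a normal vector of $p(\sigma)$ with $|\nu|^2=V_\sigma(p)$, then $V_\sigma(q)=\nu^T\adj(A^TA)\nu$. Thus the quadratic form $\adj(A^TA)-I$ vanishes on the normals of all $k$-faces. Let $h_1,\dots,h_{d+1}$ be the barycentric coordinate functions of $p_1,\dots,p_{d+1}$, rescaled so that $h_i(p_{d+2})=1$. Each $h_i$ and each $h_i-h_j$ vanishes on a $k$-face, so the form vanishes on all $\nabla h_i$ and all $\nabla h_i-\nabla h_j$. The $\nabla h_i$ span $\RR^d$, so $\adj(A^TA)=I$, and hence $A^TA=I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:simplex}]
If $k=d-1$, there are only $d+1<\binom{d+1}{2}$ volumes, so a generic simplex can be deformed without changing them.

Let $k=d-2$. Consider the $d$-simplex $\Sigma(x)$ in which one edge has squared length $x$ and all other edges have length $1$. It exists for $0<x<2d/(d-1)$. A $k$-face containing the special edge has two regular facets, which meet at an angle $\varphi$ with $x=x_0(1-\cos\varphi)$, where $x_0=k/(k-1)\le2$. Its volume is proportional to $\sin\varphi$. Hence $\Sigma(x_0-\delta)$ and $\Sigma(x_0+\delta)$ are $k$-equivalent for small $\delta>0$.

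The Jacobian determinant of $\ell\mapsto(P_\sigma(\ell))_\sigma$ at $\Sigma(x)$ is a polynomial in $x$, and it is nonzero at the regular simplex $\Sigma(1)$ by \cite{MR} or \cite[Section 3]{LNPR}. Choose $\delta$ so that it is nonzero at $x_0+\delta$. By the inverse function theorem, every simplex close to $\Sigma(x_0-\delta)$ is $k$-equivalent to one close to $\Sigma(x_0+\delta)$, and these two are not congruent.
\end{proof}

\subsection{Embeddings on no convex quadric}

For a symmetric matrix $M$, put $\Psi(M)=MT_{k-1}(M)$.

\begin{lem}\label{lem:psi}
For $1\le k\le d-1$, the map $\Psi$ is injective on positive definite $d\times d$ matrices, and its differential at each of them is injective.
\end{lem}

\begin{proof}
The eigenvalues of $\Psi(M)$ are $\psi_i(\mu)=\mu_ie_{k-1}(\mu^i)$, and
\[
\psi_i-\psi_j=(\mu_i-\mu_j)\,e_{k-1}(\mu^{ij}),\qquad e_{k-1}(\mu^{ij})>0 .
\]
So $M$ and $\Psi(M)$ have the same eigenspaces. In the coordinates $x_i=\log\mu_i$, the map $\psi$ is the gradient of $\sum_{|J|=k}\exp(\sum_{j\in J}x_j)$. This function has a positive definite Hessian, since the indicator vectors of the $k$-subsets of $[d]$ span $\RR^d$. Hence $\psi$ and its differential are injective, and $\Psi$ is injective.

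At a diagonal $M$, the differential of $\Psi$ acts on diagonal matrices as $d\psi$. Since $\Psi$ commutes with orthogonal conjugation, it multiplies the off-diagonal entry $(i,j)$ by $e_{k-1}(\mu^{ij})$ when $\mu_i\ne\mu_j$, and by continuity in general. So it is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadric}]
A hyperplane is a convex quadric, so $p$ affinely spans $\RR^d$. There is $a\in D(p)$ with $M_p(a)$ positive definite. Otherwise, separation gives a nonzero positive semidefinite $B$ with $\sum_ia_i\,p_i^TBp_i=0$ for all $a\in D(p)$. Then $x^TBx$ agrees with an affine function on the points, contrary to the hypothesis.

Let $q$ be $k$-equivalent to $p$, in any dimension, and place both centroids at the origin. For $r>0$, Lemma~\ref{lem:formula} applied to $a+r\one$ gives
\[
e_k(C_r)=e_k\bigl(M_p(a)+rM_p(\one)\bigr)>0,\qquad\text{where}\quad
C_r=M_q(a+r\one)-\frac{m_q(a)m_q(a)^T}{nr}.
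\]
For large $r$ the weights $a+r\one$ are positive, so $C_r$ is positive semidefinite and lies in the open cone $\Gamma=\{e_1>0,\dots,e_k>0\}$.

This cone is closed in $\{e_k>0\}$. Indeed, if $e_1,\dots,e_k\ge0$ and $e_j=0$ for some $j<k$, then Lemma~\ref{lem:newton}(i) gives $e_{j-1}e_{j+1}=0$, and Lemma~\ref{lem:newton}(ii) gives $e_k=0$. Hence $C_r\in\Gamma$ for all $r>0$. In particular $C_r$ has positive trace, and letting $r\to0$ forces $m_q(a)=0$. This holds for all $a$ in a nonempty open subset of $D(p)$, so $q=Ap$ for a linear map $A$.

Fix $a$ as above, and put $M=M_p(a)$ and $R=M^{1/2}$. By \eqref{eq:rec}, $Z^TT_{k-1}(ZZ^T)Z=\Psi(Z^TZ)$ for every matrix $Z$. Take $Z=AR$. Lemma~\ref{lem:dep}(ii) then gives, for every linear map $A$ and every $b$ with $s(b)=0$,
\begin{equation}\label{eq:hess}
[r^2]\,F_{Ap}(a+rb)=-m_p(b)^TR^{-1}\,\Psi(RA^TAR)\,R^{-1}m_p(b).
\end{equation}
Since $F_{Ap}=F_p$, we get $\Psi(RA^TAR)=\Psi(M)$. The right side is invertible, so $RA^TAR$ is positive definite, and Lemma~\ref{lem:psi} gives $A^TA=I$.

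Finally, let $u\in\ker\cB(p)$. By Lemma~\ref{lem:dep}(iv), $u=Sp$ up to a translation, for some matrix $S$. Differentiating \eqref{eq:hess} along $A=I+\eps S$ gives $d\Psi_M(R(S+S^T)R)=0$. By Lemma~\ref{lem:psi}, $S$ is skew-symmetric.
\end{proof}

\subsection{Embeddings in general position}

For odd $k$, the reduction to affine maps needs only $d+3$ points. Parity enters through the fact that a real binary form of odd degree has a nontrivial real zero.

\begin{prop}\label{prop:affine}
Let $k$ be odd, $3\le k\le d-1$ and $n\ge d+3$, and let $p\in(\RR^d)^n$ be in general position. Then every $k$-equivalent $q\in(\RR^d)^n$ is the image of $p$ under an invertible affine map, and every $u\in\ker\cB(p)$ is an affine image of $p$.
\end{prop}

\begin{proof}
Write $F=F_p=F_q$. The dependencies of $q$ supported on the first $d+3$ vertices form a space of dimension at least $2$. So one of them, $a\ne0$, satisfies $e_k(M_q(a))=0$. By Lemma~\ref{lem:dep}(i), $F(a)=0$ and $\nabla F(a)=0$. All $V_\sigma(q)$ are positive, so $|\supp a|\ge k+2$, and \eqref{eq:rank} gives $\rank\widehat M_p(a)\ge k$.

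We claim that $m=m_p(a)$ vanishes. Suppose not. Translating $p$ by $v$ adds $mv^T+vm^T$ to $M_p(a)$, so we may assume $M_p(a)m=0$. Let $N$ be the restriction of $M_p(a)$ to $m^\perp$, and let $p_i'$ be the projection of $p_i$ to $m^\perp$. In an adapted orthonormal basis, the matrix in \eqref{eq:F} is
\[
\begin{pmatrix}0&|m|\\ |m|&t\end{pmatrix}\oplus(N+tI).
\]
Thus $\rank N\ge k-2$, and $F(a)=0$ gives $e_{k-1}(N)=0$. By Lemma~\ref{lem:newton}(ii), $e_{k-2}(N)\ne0$. Evaluating the adjugate of this matrix on the vector $(1,p_i)$, we obtain
\[
0=\frac{\partial F}{\partial a_i}(a)=e_k(N)-|m|^2\,p_i'^{\,T}T_{k-2}(N)\,p_i' .
\]
After multiplication by $e_{k-2}(N)$, both summands are nonpositive, by Lemma~\ref{lem:newton}(i) and (iii). So both vanish. Since $T_{k-2}(N)$ is semidefinite and the $p_i'$ span $m^\perp$, we get $T_{k-2}(N)=0$. But its trace is $(d-k+1)e_{k-2}(N)\ne0$. This proves the claim.

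So $a\in D(p)$ and $\rank M_p(a)\ge k$, and Lemma~\ref{lem:dep}(i) gives $e_k(M_p(a))=0$. By Lemma~\ref{lem:newton}(iii), $T_{k-1}(M_p(a))$ is invertible. By Lemma~\ref{lem:dep}(ii), the kernel of the Hessian of $F|_{\{s=0\}}$ at $a$ equals $D(p)$ and contains $D(q)$. As $\dim D(q)\ge n-d-1=\dim D(p)$, we have $D(q)=D(p)$, which is the first assertion. The second follows by taking $q=p$ above and using Lemma~\ref{lem:dep}(iv).
\end{proof}

We handle the affine maps by an induction on $k$ that uses the points at infinity of a complex curve.

\begin{defn}
A set $Y\subset\CC^d$ is \emph{rich} if it is closed under complex conjugation, it contains all but finitely many points of an irreducible algebraic curve that lies in no hyperplane, and $Y\cap\RR^d$ cannot be covered by $d^2$ hyperplanes.
\end{defn}

If $d\ge4$, the projection of a rich set along a real $2$-plane is rich in $\CC^{d-2}$. Moreover, the projection of $Y\cap\RR^d$ contains $d+1$ points in general position in $\RR^{d-2}$. They can be chosen one at a time, avoiding at most $\binom d2$ hyperplanes at each step.

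A \emph{weight} on $Y$ is a finitely supported function $a:Y\to\CC$, and its moments $s,m,M,\widehat M$ are defined as before. We call $a$ \emph{real} if $a(\bar y)=\overline{a(y)}$ for all $y$; its moments are then real. For a symmetric matrix $P$, put
\[
\Phi^k_P(a)=[t^{d-k}]\det\begin{pmatrix}s&m^T\\ m&M+tP\end{pmatrix}.
\]
For weights on the points of an embedding $p$ and an invertible $A$, formula \eqref{eq:F} gives
\begin{equation}\label{eq:change}
F_{Ap}=(\det A)^2\,\Phi^k_P,\qquad P=(A^TA)^{-1}.
\end{equation}

\begin{lem}\label{lem:plane}
Let $Y\subset\CC^d$ be rich, $d\ge2$, and let $\mathcal M=\{M(a):s(a)=0,\ m(a)=0\}$. There is a real $2$-plane $W$ such that $\mathcal M$ contains a $2$-dimensional space $\mathcal K$ of matrices with range in $W_\CC=W\otimes\CC$.
\end{lem}

\begin{proof}
Let $y(z)$ be a Laurent series parametrizing a branch of the curve at infinity, with a pole of order $\nu\ge1$ and leading coefficient $\xi\in\CC^d$. Put $\hat y=(1,y)$. Every Laurent coefficient of $\hat y\hat y^T$ belongs to the finite-dimensional space of all matrices $\widehat M(a)$. Hence $[z^{-j}]\,yy^T\in\mathcal M$ for $j>\nu$. In particular $\xi\xi^T\in\mathcal M$.

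The space $\mathcal M$ is closed under conjugation. If some $\xi$ is not a multiple of a real vector, we use $\xi\xi^T$ and its conjugate. If two branches have distinct real directions $\xi,\xi'$, we use $\xi\xi^T$ and $\xi'\xi'^T$.

Otherwise all branches have the same real direction $\xi$. The projection of the curve to $\xi^\perp$ is not constant, so on some branch it has a pole of order $\nu'$ with $1\le\nu'<\nu$. Then $[z^{-\nu-\nu'}]\,yy^T=\xi\zeta^T+\zeta\xi^T$ with $\zeta\notin\CC\xi$. Taking the real or the imaginary part, we may assume that $\zeta$ is real. We use this matrix and $\xi\xi^T$.
\end{proof}

The next lemma treats affine maps and infinitesimal affine maps together.

\begin{lem}\label{lem:scalar}
Let $k$ be odd, $1\le k\le d-1$, and let $Y\subset\CC^d$ be rich. Let $P$ be either a real positive definite matrix, or a matrix $I+\eps S$ over $\RR[\eps]/(\eps^2)$ with $S$ real symmetric. If $\Phi^k_P=c\,\Phi^k_I$ on all weights on $Y$, for a constant $c$, then $P$ is a scalar matrix.
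\end{lem}

\begin{proof}
We use induction on $k$. If $k=1$, the weight equal to $1$ at two points $x,y$ gives $(x-y)^T(\adj P-cI)(x-y)=0$. Taking $x,y$ among $d+1$ affinely independent points, we get $\adj P=cI$, so $P$ is scalar.

Let $k\ge3$, and take $W$ and $\mathcal K$ from Lemma~\ref{lem:plane}. Choose orthonormal coordinates $y_1,\dots,y_d$ in which $W$ is the plane of the first two. A prime denotes deletion of these two coordinates from a vector, or of these two rows and columns from a matrix. Let $Y'$ be the corresponding projection of $Y$. Up to scaling, $\mathcal K$ contains at most two matrices of rank one, and all its other nonzero elements have rank two.

\medskip\noindent\emph{Step 1: the block $P'$.}
By changing the weight $a$, we can add any $rK$, $K\in\mathcal K$, to $M$ while keeping $s$ and $m$ fixed. Take $K$ of rank two and compare the coefficients of $r^2$. This gives $\Phi^{k-2}_{P'}=c\,\Phi^{k-2}_I$ on $Y'$, so $P'$ is scalar by induction. Rescale $P$ so that $P'=I$. Since $\Phi^{k-2}_I\not\equiv0$, we now have $c=1$.

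In the positive definite case put $\eps=\theta=1$, and in the other case put $\theta=0$. In both cases $\eps^2=\theta\eps$ and $P=I+\eps S$, where $S$ is real symmetric and $S'=0$. We must prove that $S=0$. For $w\in W_\CC$ put $\eta(w)=(Sw)'$, and let $E=\eta(W)$.

Let $J$ be the rotation of $W$ by a right angle. Consider a symmetric matrix $X$ whose index set includes the two coordinates of $W$. For $\alpha\in W_\CC$ and $w=J\alpha$,
\[
\alpha^T\adj(X)\alpha=(w^TXw)\det X'-v^T\adj(X')v,\qquad v=(Xw)'.
\]
This is the bordered determinant formula when $\alpha$ is the first basis vector, and it extends by rotation invariance and homogeneity. If $X$ is replaced by $X+\eps tS$, this quantity increases by
\begin{equation}\label{eq:diff}
\eps t\Bigl((w^TSw)\det X'-\eta(w)^T\adj(X')\bigl(2v+\theta t\,\eta(w)\bigr)\Bigr),
\end{equation}
where $S$ and $\eta$ are padded with zeros if necessary.

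\medskip\noindent\emph{Step 2: a common kernel.}
Let $D'$ be the space of weights on $Y$ with $s=0$ and $m'=0$. As $a$ ranges over $D'$, the vector $m(a)$ ranges over $W_\CC$. We claim that
\begin{equation}\label{eq:kernel}
T_{k-2}(M'(a))\,E=0\qquad\text{for all }a\in D'.
\end{equation}

Let $X=\left(\begin{smallmatrix}s&m^T\\ m&M+tI\end{smallmatrix}\right)$. The derivative of $\Phi^k_P-\Phi^k_I$ with respect to $M$, in the direction $\alpha\alpha^T$, is the coefficient of $t^{d-k}$ in \eqref{eq:diff}. Evaluate it at $a+rb$, where $a\in D'$ and $s(b)=0$. Modulo $r^2$ we have $\det X'=0$ and
\[
\adj X'=\begin{pmatrix}*&-r\,h^T\\ -r\,h&0\end{pmatrix},\qquad h=\adj(M'(a)+tI)\,m'(b).
\]
The first entry of $v$ is $w^Tm$. So the coefficient of $r$ in this derivative is
\[
2\eps\,(w^Tm(a))\;\eta(w)^TT_{k-2}(M'(a))\,m'(b).
\]
The derivative in any direction $K\in\mathcal K$ vanishes, and $m'(b)$ is arbitrary. Writing $K$ as a sum of matrices $\alpha\alpha^T$, we obtain
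\[
T_{k-2}(M'(a))\,\eta\bigl(JKJ^Tm(a)\bigr)=0\qquad(K\in\mathcal K).
\]
For $m(a)$ outside at most two lines, the map $K\mapsto JKJ^Tm(a)$ is injective on $\mathcal K$, and so its image is $W_\CC$. This proves \eqref{eq:kernel} for such $a$, and hence for all $a\in D'$.

\medskip\noindent\emph{Step 3: the block of $S$ on $W$.}
Choose $d+1$ points of $Y\cap\RR^d$ whose projections are in general position in $\RR^{d-2}$. The dependencies of the projections form a real plane. Since $k-2$ is odd, it contains $a_0\ne0$ with $e_{k-2}(M'(a_0))=0$. By \eqref{eq:rank} in dimension $d-2$, we have $\rank M'(a_0)\ge d-3\ge k-2$. Lemma~\ref{lem:newton}(ii) gives
\begin{equation}\label{eq:nonzero}
e_{k-1}(M'(a_0))\ne0 .
\end{equation}

For $a\in D'$ we have $\Phi^k_P(a)=-[t^{d-k}]\,m^T\adj(M+tP)m$. Apply \eqref{eq:diff} with $X=M+tI$ and $\alpha=m(a)$. With $w=Jm(a)$ and $\eta=\eta(w)$, we get
\[
\begin{aligned}
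0&=(w^TSw)\,e_{k-1}(M')-2\eta^TT_{k-2}(M')v-\theta\,\eta^TT_{k-1}(M')\eta\\
&=\bigl(w^TSw-\theta\,\eta^T\eta\bigr)\,e_{k-1}(M'),
\end{aligned}
\]
using \eqref{eq:rec} and \eqref{eq:kernel}. Both factors are polynomials in $a\in D'$, and the second is nonzero by \eqref{eq:nonzero}. Therefore
\begin{equation}\label{eq:block}
w^TSw=\theta\,|\eta(w)|^2\qquad\text{for all }w\in W.
\end{equation}
The only properties of the plane $W$ used in this step are $S'=0$ and \eqref{eq:kernel}.

\medskip\noindent\emph{Step 4: $\dim E\le1$.}
By \eqref{eq:nonzero}, $\rank M'(a)\ge k-1$ for all real $a\in D'$ outside the zero set of a nonzero polynomial. For these $a$, Lemma~\ref{lem:newton}(iv) and \eqref{eq:kernel} show that $M'(a)$ acts as a scalar on $E$. This is a linear condition on $a$, and these weights span $D'$. So it holds on all of $D'$.

Suppose $\dim E=2$, and choose the coordinates so that $E$ is the plane of $y_3,y_4$. Let $L$ be the span of the functions $1,y_3,\dots,y_d$ on $Y$. The functions
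\[
y_3y_4,\qquad y_3^2-y_4^2,\qquad y_3y_j,\quad y_4y_j\quad(j\ge5)
\]
are annihilated by $D'$, so they belong to $L$. Thus $L^+=L+\CC y_3^2$ contains $y_3L$ and $y_4L$. It also contains $y_3^3=y_3(y_3^2-y_4^2)+y_4(y_3y_4)$. So multiplication by $y_3$ preserves the finite-dimensional space $L^+$, which contains $1$. It follows that $y_3$ takes finitely many values on $Y$. This is impossible, because $y_3$ is not constant on the curve.

\medskip\noindent\emph{Step 5: conclusion.}
By Step 4, $W$ has an orthonormal basis $w_1,w_2$ with $\eta(w_2)=0$. Polarizing \eqref{eq:block} gives $Sw_2=0$. Hence the range of $S$ lies in the span of $w_1$ and $\eta(w_1)$, and so in some real $2$-plane $\widetilde W$. With respect to $\widetilde W$ we have $S'=0$ and $\eta=0$, so \eqref{eq:kernel} holds trivially. Step 3, applied to $\widetilde W$, shows that the form $S$ vanishes on $\widetilde W$. Thus $S=0$.
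\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}(i)]
The case $k=1$ is classical, so let $k\ge3$, and hence $d\ge4$. Let $Y\subset\CC^d$ be the common zero set of all polynomials of degree at most $2$ that vanish on $p_1,\dots,p_n$. By B\'ezout's inequality \cite{HS}, a subset of $\CC^d$ defined by such equations has at most $2^d$ irreducible components. One component therefore contains $d+1$ of the points. It contains an irreducible curve through them (blow up the points and apply Bertini's theorem), and this curve lies in no hyperplane. Also, $d^2$ hyperplanes cover at most $d^3<n$ of the points. So $Y$ is rich.

By the definition of $Y$, every matrix $\widehat M(a)$ of a weight on $Y$ is also the matrix of a complex weight on $p_1,\dots,p_n$. Thus an identity $\Phi^k_P=c\,\Phi^k_I$ on these points extends to $Y$.

Let $q\in(\RR^d)^n$ be $k$-equivalent to $p$. By Proposition~\ref{prop:affine}, we may assume $q=Ap$ with $A$ invertible. By \eqref{eq:change} and Lemma~\ref{lem:scalar}, $A^TA=\lambda I$ with $\lambda>0$. Then $V(q)=\lambda^kV(p)$, so $\lambda=1$.

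Let $u\in\ker\cB(p)$. By Proposition~\ref{prop:affine}, we may assume $u=Sp$. For $A=I+\eps S$ with $\eps^2=0$ we have $F_{Ap}=F_p$, and the same argument gives $S+S^T=\lambda I$. Then $0=\cB(p)u=k\lambda V(p)$, so $S$ is skew-symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}(ii)]
Let $h=\lfloor(d-1)/2\rfloor$, and define $z:\RR\to\RR^{2h}$ and $f:\RR\to\RR$ by
\[
z(t)=\Bigl(\frac{t}{t^2+j^2},\ \frac{j}{t^2+j^2}\Bigr)_{j=1}^h,\qquad f(t)=\sum_{j=1}^h\frac{t}{t^2+j^2}.
\]
A direct computation gives
\begin{equation}\label{eq:loewner}
(t+t')\,\langle z(t),z(t')\rangle=f(t)+f(t').
\end{equation}
Choose distinct reals $t_1,\dots,t_n$, and define embeddings $p^c\in(\RR^d)^n$, $c\in\RR$, as follows.
\begin{itemize}
\item If $d$ is even, take all $t_i\neq0$, put $x_i=1/t_i$, and let $p^c_i=(t_i+cx_i,\ x_i,\ z(t_i))$.
\item If $d$ is odd, take $t_1=0$, put $x_1=1$ and $x_i=0$ for $i>1$, and let $p^c_i=(t_i+cx_i,\ z(t_i))$.
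\end{itemize}
In both cases $t_ix_i$ does not depend on $i$. After clearing denominators, the constant $1$ and the coordinate functions of $p^0$ become a basis of the polynomials in $t$ of degree at most $d$. So $p^0$ is in general position, and so is $p^c$ for small $c$.

We claim that $V_\sigma(p^c)$ is an even function of $c$. Regard $\one$, $t$, $x$ and the coordinates of $z$ as column vectors in $\RR^\sigma$. Writing $V_\sigma$ as a sum of squared minors, we see that its odd part is $2c\,\Omega$, where
\[
\Omega=\sum_{J\subset[2h],\ |J|=k-1}\det(\one,t,z_J)\det(\one,x,z_J).
\]
If $x$ vanishes on $\sigma$, then $\Omega=0$. Otherwise the subspaces $U=\{\one,t\}^\perp$ and $U'=\{\one,x\}^\perp$ of $\RR^\sigma$ both have dimension $k-1$.

Let $Z=(\langle z(t_i),z(t_j)\rangle)_{i,j\in\sigma}$. By the Cauchy--Binet formula, $\Omega=[r^2]\det(Z+r\one\one^T+r\,tx^T)$. In bases extending bases of $U$ and $U'$, the variable $r$ occurs only in a $2\times2$ block. So $\Omega$ is a multiple of the determinant of the pairing $Z$ on $U\times U'$. The matrix $\Lambda=\mathrm{diag}(t_i)_{i\in\sigma}$ maps $U$ injectively into $U'$, and hence onto it. By \eqref{eq:loewner}, $\Lambda Z+Z\Lambda$ vanishes on $U\times U$. Thus $Z\Lambda$ is a skew-symmetric form on a space of odd dimension $k-1$. It is therefore singular, and $\Omega=0$.

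It follows that $p^c$ and $p^{-c}$ are $k$-equivalent, and that $\frac{d}{dc}p^c|_{c=0}\in\ker\cB(p^0)$. On the other hand, the odd part of $|p^c_1-p^c_2|^2$ is $2c(t_1-t_2)(x_1-x_2)$, which is nonzero for $c\ne0$. So $p^c$ is not globally $k$-volume rigid for small $c\ne0$, and $p^0$ is not infinitesimally $k$-volume rigid.
\end{proof}

\section{Discussion}\label{sec:disc}

Proposition~\ref{prop:large} also applies to complexes that are not complete. Let $2\le k\le d-1$, and let $X$ be a $k$-dimensional complex in which every edge lies in a copy of $\Delta_{k+4,k}$. For a generic embedding in $\RR^d$, the $k$-volumes of $X$ then determine its edge lengths. So they determine the embedding up to congruence if and only if the $1$-skeleton of $X$ is generically globally rigid in $\RR^d$. This covers the $k$-skeleton of every pure complex of dimension at least $k+3$.

The range in Theorem~\ref{thm:generic} and the parity condition in Theorem~\ref{thm:parity} are exact, but we do not expect the bound $n>d2^d$ to be optimal. Its exponential size is needed only to find a curve on all quadrics through the points.

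\begin{conj}
Let $k$ be odd, $k\le d-1$ and $n\ge d+3$. Then every $p\in(\RR^d)^n$ in general position is globally $k$-volume rigid.
\end{conj}

By Proposition~\ref{prop:affine}, it remains to show that an affine map preserving the $k$-volumes of such an embedding is an isometry. For $k=d-1$, this is the last paragraph of the proof of Proposition~\ref{prop:small}, which uses only general position. So the conjecture holds for $k=d-1$.

\end{document}
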